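# Exact canonical c-field approach to interacting Bose gases: equilibrium and dynamics with a single stochastic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive stochastic matter field equations that are exact for an interacting Bose gas with fixed particle number $N$. They use a single complex field with a positive distribution. In equilibrium we construct this distribution for any finite number $M$ of modes and any two-body interaction, above an explicit temperature. In mean-field scaling this temperature stays bounded as $N$ grows, and for $N\ge M$ the condition is optimal up to an absolute constant. Out of equilibrium we find the necessary and sufficient condition for a master equation with one-body jump operators to be solved by a single field. It does not depend on $N$. For the Bose-Hubbard model it yields an explicit equation that is exact at all times, with a noise threshold independent of the hopping.

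## I. Introduction

Classical fields are a standard tool for ultracold Bose gases at finite temperature. One stochastic field describes condensate and thermal cloud together, and single realizations resemble single runs of an experiment [1,2].

For fixed particle number, Hauptmann and Strunz [1], building on Ref. [3], obtained a stochastic matter field equation that is exact for the ideal gas in equilibrium. Two of its uses are phenomenological. Interactions enter through a mean-field Hamiltonian, since the weight function of the interacting gas was not known. Non-equilibrium dynamics is postulated, since no underlying master equation was known.

Exact methods enlarge the phase space. They use pairs of Hartree states [4], Gaussian operators with stochastic covariances [5], or complex Langevin fields [6]. A single realization is then in general not a quantum state. For one field, the equation of motion of the distribution has an indefinite diffusion matrix [7,8]. Giorgetti, Carusotto and Castin [7] drop this term. They also show within Bogoliubov theory that a positive distribution requires $k_BT$ to exceed the chemical potential, with a stricter condition for high modes. Rigorous derivations of classical field theory give convergence in a limit [9].

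A positive distribution exists exactly when the particles are not entangled [10]. High-temperature separability is known for distinguishable spins [11], but it does not survive projection onto the bosonic subspace in general. Separable balls of symmetric states [12] have a radius that shrinks rapidly with $N$.

In real time, separability is known to persist in particular collective spin models [13], and it can be tested by comparison with a constrained master equation [14]. González-García *et al.* [15] proved that dephasing can compensate interactions of lattice fermions, whatever the hopping. For bosons with local noise they give evidence against such a threshold.

Here we replace both phenomenological steps of Ref. [1] by exact constructions and determine their range. The common idea is that fixing $N$ makes a source of positive noise available, which can outweigh the indefinite diffusion.

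Section II recalls the ideal gas. Section III treats the interacting gas in equilibrium and Section IV its dynamics. Section V turns to interference contrasts. The estimates are proved in the appendices.

## II. The canonical ideal gas

We consider $N\ge2$ bosons in $M\ge2$ modes, with $\hbar=1$ and
$$\hat H=\sum_j h_j+\sum_{i<j}w_{ij}. \tag{1}$$
The Hermitian pair interaction $w$ commutes with the swap $F$ of two particles and is otherwise arbitrary. For one-particle matrices we write $\hat A=\sum_jA_j$ and $\Gamma(K)=K^{\otimes N}$, both restricted to the symmetric subspace.

A field $\psi\in\mathbb C^M\setminus\{0\}$ defines the Hartree state
$$\hat P_\psi=\frac{|\psi^{\otimes N}\rangle\langle\psi^{\otimes N}|}{\|\psi\|^{2N}}.$$
We call $\hat\varrho$ a *c-field state* if $\hat\varrho=\mathbb E\,\hat P_\psi$ for some probability distribution of $\psi$. All correlation functions of order $k\le N$ are then averages of bounded quantities,
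$$\langle \hat a^\dagger_{x_1}\cdots\hat a^\dagger_{x_k}\hat a_{y_1}\cdots\hat a_{y_k}\rangle=\frac{N!}{(N-k)!}\,\mathbb E\,\frac{\psi^*_{x_1}\cdots\psi^*_{x_k}\psi_{y_1}\cdots\psi_{y_k}}{\|\psi\|^{2k}}. \tag{2}$$

For $K>0$ let $G_K(\psi)=e^{-\langle\psi|K^{-1}|\psi\rangle}/(\pi^M\det K)$. Wick's theorem gives
$$\Gamma(K)=\int d^{2M}\psi\;\frac{\|\psi\|^{2N}}{N!}\,G_K(\psi)\,\hat P_\psi . \tag{3}$$
With the Boltzmann operator $K=B:=e^{-\beta h}$ this is the weight function of Ref. [1]. It is sampled by
$$d\psi=\Big(-ih-\frac\Lambda2+\frac\Lambda2\frac{NB}{\|\psi\|^2}\Big)\psi\,dt+\sqrt\Lambda\,B^{1/2}d\xi , \tag{4}$$
where $\xi$ is a standard complex Wiener process and $\Lambda>0$ a damping rate.

## III. Self interacting Bose gas in equilibrium

### A. A stochastic Boltzmann operator

We measure the interaction by the smallest number $g$ such that
$$|\mathrm{Tr}\,w(A\otimes A')|\le g\,\|A\|_2\|A'\|_2$$
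for all complex matrices, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. An on-site interaction $w=U\sum_x|xx\rangle\langle xx|$ has $g=|U|$. Let $\Delta$ be the width of the spectrum of $h$, and set
$$g_s=g\,e^{s\Delta},\qquad \theta_s=\int_0^s g_{s'}\,ds',\qquad \theta=\theta_\beta=g\,\frac{e^{\beta\Delta}-1}{\Delta}. \tag{5}$$
For $\Delta=0$ this means $\theta=\beta g$. We assume $g>0$.

With $R_s=e^{-sh/2}$, write $e^{-s\hat H}=\Gamma(R_s)\hat Y_s\Gamma(R_s)$. Then $\hat Y_0=1$ and
$$\partial_s\hat Y_s=-\tfrac12\big(\hat V_s\hat Y_s+\hat Y_s\hat V_s^\dagger\big),\qquad \hat V_s=\sum_{i<j}(w_s)_{ij}, \tag{6}$$
where $w_s=(R_s^{-1})^{\otimes2}\,w\,R_s^{\otimes2}$. Since $\|R_sAR_s^{-1}\|_2\le e^{s\Delta/2}\|A\|_2$, the operator $w_s$ has strength at most $g_s$.

We solve Eq. (6) by averaging $\Gamma(K_s)$ over a driftless diffusion of Hermitian matrices, started at $K_0=1$. Its covariance is
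$$dK\otimes dK=\Big[2g_s(K\otimes K)F-\tfrac12w_s(K\otimes K)-\tfrac12(K\otimes K)w_s^\dagger\Big]ds. \tag{7}$$
The last two terms generate the interaction, but alone they need not form a covariance. The first term repairs this. It is harmless because $F=1$ on bosonic states, so it changes only the normalization.

Appendix A shows that Eq. (7) is positive definite as long as $\|K-1\|\le\frac12$. We stop the process at the first time $\tau$ with $\|K_\tau-1\|=\frac12$. The same appendix gives
$$p:=\mathbb P(\tau\le\beta)\le2\cdot81^M e^{-1/(224\theta)},\qquad \|\hat V_s\|\le g_sN(N+M). \tag{8}$$

The Itô drift of $K^{\otimes N}$ is obtained by inserting Eq. (7) in every pair of factors. On the symmetric subspace it equals
$$N(N-1)g_s\,\Gamma(K)-\tfrac12\big(\hat V_s\Gamma(K)+\Gamma(K)\hat V_s^\dagger\big).$$
Let $\hat T_s$ solve $\partial_s\hat T_s=\frac12\hat T_s\hat V_s$ with $\hat T_\beta=1$. By Eq. (6), $\hat T_s\hat Y_s\hat T_s^\dagger$ is constant, so $\hat Y_\beta=\hat T_0\hat T_0^\dagger$. Moreover,
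$$\hat J_s=e^{-N(N-1)\theta_s}\,\hat T_s\Gamma(K_s)\hat T_s^\dagger$$
is a bounded martingale up to time $\min(\tau,\beta)$, with $\hat J_0=\hat Y_\beta$. Optional stopping yields
$$e^{N(N-1)\theta}\,\hat Y_\beta=\mathbb E[\Gamma(K_\beta);\tau>\beta]+\hat X, \tag{9}$$
where $\hat X=e^{N(N-1)\theta}\,\mathbb E[\hat J_\tau;\tau\le\beta]$ is Hermitian. From Eq. (8) and $\|\hat T_s\|^2\le\exp\int_0^\beta\|\hat V_{s'}\|ds'$,
$$\|\hat X\|\le(3/2)^N e^{2\theta N(N+M)}\,p. \tag{10}$$

### B. Exact weight function and matter field equation

The first term of Eq. (9) is a positive mixture of ideal gases. We now absorb $\hat X$ into it, assuming
$$(N+M)\,\theta\le\frac1{3000}. \tag{11}$$

By Appendix B there is a smooth real function $f$ of the direction of $\phi$ such that
$$\hat X=\int d^{2M}\phi\;\frac{\|\phi\|^{2N}}{N!}\,G_{1/2}(\phi)f(\phi)\,\hat P_\phi,\qquad |f|\le2^{7N/2+M}\|\hat X\|. \tag{12}$$
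For $\frac12\le K\le\frac32$ we have $G_K\ge3^{-M}G_{1/2}$ pointwise. Also $p\le\frac12$, by Eqs. (8) and (11). The ratio $r$ of the weight in Eq. (12) to the weight of the first term of Eq. (9) therefore obeys
$$|r|\le\frac{3^M2^{7N/2+M}\|\hat X\|}{1-p}\le4\cdot17^N486^Me^{-1/(224\theta)}\le e^{7(N+M)-1/(224\theta)}\le e^{-1/(500\theta)}.$$
Multiplying by $\Gamma(R_\beta)$ on both sides amounts to the substitution $\psi=R_\beta\phi$. This proves the first main result.

**Result 1.** *Under condition (11), the interacting Gibbs state is exactly a c-field state. With the random Boltzmann operator $\mathcal K=R_\beta K_\beta R_\beta$,*
$$e^{-\beta\hat H}=e^{-N(N-1)\theta}\int d^{2M}\psi\;W_N(\psi)\,\hat P_\psi,$$
$$W_N(\psi)=\frac{\|\psi\|^{2N}}{N!}\;\mathbb E[G_{\mathcal K}(\psi);\tau>\beta]\;\big(1+r(\psi)\big), \tag{13}$$
*where $r$ is real and smooth for $\psi\neq0$, and $|r|\le e^{-1/(500\theta)}<1$.*

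The corresponding Langevin equation is
$$d\psi=\frac\Lambda2B\Big[\Big(\frac N{\|\psi\|^2}-\mathcal A(\psi)\Big)\psi+\frac{\partial\ln(1+r)}{\partial\psi^*}\Big]dt+\sqrt\Lambda\,B^{1/2}d\xi, \tag{14}$$
$$\mathcal A(\psi)=\frac{\mathbb E[\mathcal K^{-1}G_{\mathcal K}(\psi);\tau>\beta]}{\mathbb E[G_{\mathcal K}(\psi);\tau>\beta]}.$$
Its drift is $\frac\Lambda2B\,\partial\ln W_N/\partial\psi^*$, so it is reversible with respect to $W_N$. Since $W_N$ is bounded and integrable, cutoffs at the origin and at infinity can be removed with vanishing Dirichlet energy. The diffusion is thus recurrent [16], and by ellipticity it has a unique stationary law, proportional to $W_N$.

Stationary solutions of Eq. (14) give all correlation functions exactly through Eq. (2). For $g=0$ we have $\mathcal A=B^{-1}$ and $r=0$, and we recover Eq. (4) without its rotation term.

For computations one may drop $r$, which changes the state by at most $3e^{-1/(500\theta)}$ in trace norm. One then draws $\mathcal K$ from Eq. (7), gives it the positive weight
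$$Z=\mathbb 1_{\tau>\beta}\,\mathrm{Tr}\,\Gamma(\mathcal K),$$
and runs the ideal-gas equation (4) with $-k_BT\ln\mathcal K$ in place of $h$. Appendix A shows that
$$\mathbb E Z^2\le4e^{14N^2\theta}\,(\mathbb EZ)^2. \tag{15}$$
In the classical-field limit, where $N^2\theta$ and $M$ stay bounded, the weights thus have bounded relative variance. Condition (11) then holds for all large $N$.

### C. Range of validity

Condition (11) can be written as
$$k_BT\ \ge\ \frac{\Delta}{\ln\!\big[1+\Delta/(3000\,(N+M)g)\big]}.$$
For $g\propto1/N$ and fixed $h$, the right side stays bounded as $N\to\infty$. The range therefore extends far below the ideal-gas condensation temperature, which grows in proportion to $N$.

The dependence on $N$, $g$ and $\Delta$ cannot be improved when $N\ge M$. Appendix C proves the following converse.

**Result 2.** *For all $N,M\ge2$ and all $\beta,g,\Delta$ with $N\theta>60$, there is a Hamiltonian (1) with these parameters whose Gibbs state is not a c-field state.*

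## IV. Non-equilibrium dynamics

### A. From the master equation to the field equation

We consider number-conserving master equations with arbitrary one-body jump operators $\hat\ell_k$,
$$\dot{\hat\varrho}=\mathcal L\hat\varrho=-i[\hat H,\hat\varrho]+\sum_k\Big(\hat\ell_k\hat\varrho\,\hat\ell_k^\dagger-\tfrac12\{\hat\ell_k^\dagger\hat\ell_k,\hat\varrho\}\Big). \tag{16}$$
For a unit vector $\psi$ let $Q=1-|\psi\rangle\langle\psi|$, and define
$$D=\sum_k\ell_k|\psi\rangle\langle\psi|\ell_k^\dagger,\qquad S=-\Big[iw+\tfrac12\sum_k(\ell_k^\dagger\otimes\ell_k+\ell_k\otimes\ell_k^\dagger)\Big]\psi\otimes\psi,$$
$$b=Q\Big[-\Big(ih+\tfrac12\sum_k\ell_k^\dagger\ell_k\Big)\psi+ND\psi+(N-1)S\psi^*\Big]. \tag{17}$$
Here $S$ is also read as a symmetric matrix. Put $D^\perp=QDQ$ and $S^\perp=(Q\otimes Q)S$. For other norms of $\psi$, we extend $b$ homogeneously with degree one and $D^\perp,S^\perp$ with degree two.

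Appendix D shows, in the spirit of Refs. [4,8], that
$$\mathcal L\hat P_\psi=\Big[\sum_{ac}D^\perp_{ac}\partial_a\partial^*_c+\Big(\tfrac12\sum_{ac}S^\perp_{ac}\partial_a\partial_c+\sum_ab_a\partial_a+\text{c.c.}\Big)\Big]\hat P_\psi, \tag{18}$$
with $\partial_a=\partial/\partial\psi_a$. Formally, this is the generator of
$$d\psi=b\,dt+d\eta,\qquad d\eta\,d\eta^\dagger=D^\perp dt,\qquad d\eta\otimes d\eta=S^\perp dt. \tag{19}$$
The second main result says when this is a true stochastic equation.

**Result 3.** *The following statements are equivalent.*

*(a) For some $N\ge2$, Eq. (16) maps c-field states to c-field states at all times.*

*(b) For all orthonormal vectors $\psi,v$,*
$$\sum_k|\langle v|\ell_k|\psi\rangle|^2\ \ge\ \Big|\,i\langle v\otimes v|w|\psi\otimes\psi\rangle+\sum_k\langle v|\ell_k|\psi\rangle\langle v|\ell_k^\dagger|\psi\rangle\Big|. \tag{20}$$

*(c) For every $N$, Eq. (19) has global solutions, and $\hat\varrho(t)=\mathbb E\,\hat P_{\psi(t)}$ solves Eq. (16).*

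Clearly (c) implies (a). The other two implications rest on the formal variance rate of $2\,\mathrm{Re}\langle v|d\eta\rangle$ for $v\perp\psi$,
$$\kappa(v)=2\langle v|D|v\rangle+2\,\mathrm{Re}\langle v\otimes v|S\rangle.$$
Minimizing over the phase of $v$ shows that (b) is equivalent to $\kappa\ge0$.

Assume (a), and let $A=|\psi\rangle\langle v|+|v\rangle\langle\psi|$. The two-particle observable $A\otimes A$ has the value $\langle\phi|A|\phi\rangle^2/\|\phi\|^4\ge0$ in $\hat P_\phi$. Its expectation is therefore nonnegative in every c-field state, and it vanishes in $\hat P_\psi$. By Eq. (18), its time derivative in the initial state $\hat P_\psi$ is $\kappa(v)$. Hence $\kappa\ge0$, which is (b).

Assume (b). The real covariance matrix of $d\eta$ is then smooth and positive semidefinite, so its square root is locally Lipschitz [17]. Drift and noise are orthogonal to $\psi$, which gives $d\|\psi\|^2=\mathrm{Tr}D^\perp dt$. The norm thus neither decreases nor grows faster than exponentially, and solutions are global. Itô's formula and Eq. (18) give $\partial_t\mathbb E\hat P_\psi=\mathcal L\,\mathbb E\hat P_\psi$, which is (c).

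Neither $N$ nor $h$ appears in Eq. (20). Two particles decide the question for all particle numbers, and the trap may depend on time.

### B. The master equation of the ideal gas

In the eigenbasis of $h$, with energies $E_i$, choose
$$\hat\ell_{ij}=\sqrt{\Lambda e^{-\beta E_i}}\;\hat a_i^\dagger\hat a_j\qquad\text{for all }i,j. \tag{21}$$
This bath removes a particle and reinserts it with a thermal weight. Master equations with such transfer operators have been used before [18]. What matters here is that the rate depends only on the final level.

The identity $\hat\ell_{ij}\Gamma(B)\hat\ell_{ij}^\dagger=\Gamma(B)\hat\ell_{ji}^\dagger\hat\ell_{ji}$ shows that the ideal canonical state is stationary for $w=0$. The bath contributes
$$D=\Lambda B,\qquad S=-\tfrac\Lambda2(\psi\otimes B\psi+B\psi\otimes\psi),$$
so that $S^\perp=0$. Condition (20) holds at every temperature. Up to terms along $\psi$, which do not change $\hat P_\psi$, Eq. (19) becomes
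$$d\psi=\Big(-ih+\frac{N+1}2\Lambda B\Big)\psi\,dt+\sqrt\Lambda\,\|\psi\|\,B^{1/2}d\xi. \tag{22}$$
Its dissipative part is that of Eq. (4) for $N+1$ particles, with $dt$ replaced by $\|\psi\|^2dt$. With these two changes, the equation of Ref. [1] is the exact solution of a Lindblad equation.

### C. Interacting gas

We now take the Bose-Hubbard model with arbitrary complex hopping and $w=U\sum_x|xx\rangle\langle xx|$. We add dephasing operators $\sqrt\gamma\,\hat n_x$, with $\gamma\ge0$, to the bath (21). For unit $\psi$ define
$$n=\mathrm{diag}(|\psi_x|^2),\qquad \chi_x=\psi_x\,Q|x\rangle,\qquad \lambda=\sqrt{\gamma^2+U^2}-\gamma.$$
Equation (17) gives
$$D^\perp=\Lambda QBQ+\gamma\sum_x\chi_x\chi_x^\dagger,\qquad S^\perp=-(\gamma+iU)\sum_x\chi_x\otimes\chi_x.$$
With independent real Wiener processes $\omega_x$, these covariances are realized by
$$\begin{aligned}d\psi={}&Q\Big[-ih-i(N-1)Un+\gamma n+\frac{N+1}2\Lambda B\Big]\psi\,dt\\&+\sqrt{-\gamma-iU}\,\sum_x\chi_x\,d\omega_x+\Big(\Lambda QBQ-\lambda\sum_x\chi_x\chi_x^\dagger\Big)^{1/2}d\xi.\end{aligned} \tag{23}$$
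For $\gamma=0$ the middle term is the interaction noise of Ref. [4]. In the present equation it is paid for by reducing the thermal noise, so no second field is needed.

It remains to see when the last square root exists. For a unit vector $v\perp\psi$, the numbers $z_x=\langle v|\chi_x\rangle=v_x^*\psi_x$ satisfy $\sum z_x=0$ and $\sum|z_x|\le1$. Hence $|z_x|\le\frac12$ and $\sum|z_x|^2\le\frac12$. Conversely, for $\psi,v=(|x\rangle\pm|y\rangle)/\sqrt2$, condition (20) reads $\Lambda\langle v|B|v\rangle\ge\lambda/2$. With the extreme eigenvalues $B_{\min}$ and $B_{\max}$ of $B$, we obtain the following.

**Result 4.** *If $\Lambda B_{\min}\ge\lambda/2$, Eq. (23) is exact for all $N$ and all times. If $\Lambda B_{\max}<\lambda/2$, some Hartree state becomes entangled at once. For $B=1$ the threshold is exactly*
$$\Lambda=\tfrac12\big(\sqrt{\gamma^2+U^2}-\gamma\big). \tag{24}$$

Above the threshold the damping can still be weak. Take $U=u/N$ and $\gamma=|u|/\sqrt N$. Since $\lambda\le U^2/2\gamma$, it suffices that $N\Lambda=|u|/(4\sqrt N B_{\min})$. Both dissipative drifts in Eq. (23) are then of order $N^{-1/2}$, while the mean-field term is of order one.

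The global coupling of the bath is unavoidable for $U\ne0$. Suppose that no $\ell_k$ connects two sites $x$ and $y$. For the vectors $\psi,v$ above, condition (20) then becomes $c\ge|c+iU/2|$ with $c=\sum_k|\langle v|\ell_k|\psi\rangle|^2$, which is false.

Equation (23) can be integrated to trace-norm error $\varepsilon$ at a cost polynomial in $N$, $M$, $t$, the rates and $1/\varepsilon$ (Appendix D). Drawing $N$ independent positions from $|\psi_x|^2$ then simulates one shot of atom counting, with all quantum noise included.

## V. Statistics of contrast

Consider two independent gases of $N$ particles each, with mode operators $\hat a_x$ and $\hat c_x$. Their interference amplitude on a region $L$ is $\hat A_L=\sum_{x\in L}\hat a_x^\dagger\hat c_x$. For $k\le N$, Eq. (2) gives
$$\langle:\!(\hat A_L^\dagger\hat A_L)^k\!:\rangle=\Big[\frac{N!}{(N-k)!}\Big]^2\,\mathbb E\,\bigg|\frac{\sum_{x\in L}\psi^*_{1,x}\psi_{2,x}}{\|\psi_1\|\,\|\psi_2\|}\bigg|^{2k}.$$
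This is the in-situ contrast used in Ref. [1], evaluated with normalized fields. With fields from Eq. (14), the formula is exact for the interacting equilibrium state. It remains exact after a quench described by Eq. (23).

## VI. Conclusion

A single positive c-field describes the interacting canonical Bose gas exactly, in equilibrium under condition (11) and in real time under condition (20). The first condition is optimal up to a constant for $N\ge M$. The second is necessary and sufficient.

Several limitations remain. The constant in Eq. (11) is not optimized, and the experiments modelled in Ref. [1] lie outside the proven range. The number of modes must be finite, and Result 2 shows that the dependence on the bandwidth cannot be removed in general. The variance bound (15) is useful only for moderate $N^2\theta$. Finally, the bath (21) is adapted to $h$, and for $U\ne0$ we do not claim that its stationary state is the interacting Gibbs state. A single equation that is exact in real time and also relaxes to that state is the natural next goal.

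## Appendix A: Estimates for the matrix process

**Positivity.** For Hermitian $A$, Eq. (7) assigns to $\mathrm{Tr}(A\,dK)$ the variance rate
$$\sigma^2(A)=2g_s\,\mathrm{Tr}(KAKA)-\mathrm{Re}\,\mathrm{Tr}\,w_s(KA\otimes KA).$$
The second term is at most $g_s\|KA\|_2^2$ in modulus. In the eigenbasis of $K$, with eigenvalues $k_i\in[\frac12,\frac32]$,
$$\|KA\|_2^2=\sum_{ij}\frac{k_i^2+k_j^2}{2}|A_{ij}|^2\le\frac53\sum_{ij}k_ik_j|A_{ij}|^2=\frac53\,\mathrm{Tr}(KAKA).$$
The covariance is therefore positive definite and has a smooth square root. This defines $K_s$ up to time $\tau$.

**Exit probability.** For a unit vector $v$ we have $\sigma^2(|v\rangle\langle v|)\le(2+1)\frac94g_s<7g_s$. The stopped martingale $m_v=\langle v|K|v\rangle$ thus has quadratic variation at most $7\theta$. The exponential martingale inequality gives
$$\mathbb P\big(\sup_{s\le\beta}|m_v-1|\ge\tfrac14\big)\le2e^{-1/(224\theta)}.$$
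The unit sphere of $\mathbb C^M$ has a $\frac14$-net with at most $9^{2M}$ points. On such a net, $\|K-1\|\le2\max_v|m_v-1|$ [19]. A union bound proves the first part of Eq. (8).

**Norm of the interaction.** The singular value decomposition gives $w_s=\sum_\alpha c_\alpha A_\alpha\otimes A'_\alpha$, with $0\le c_\alpha\le g_s$ and two orthonormal bases of matrices. Then
$$2\hat V_s=\sum_\alpha c_\alpha\big(\hat A_\alpha\hat A'_\alpha-\widehat{A_\alpha A'_\alpha}\big).$$
Any orthonormal basis satisfies $\sum_\alpha A_\alpha A_\alpha^\dagger=M$ and $\sum_\alpha\hat A_\alpha\hat A_\alpha^\dagger=N(N+M-1)$. The Cauchy-Schwarz inequality yields
$$2\|\hat V_s\|\le g_sN(N+M-1)+g_sNM,$$
which implies the second part of Eq. (8).

**Variance of the weights.** By Eq. (3), $\Gamma(B)=Z_0\int d\nu(v)\hat P_v$ with a probability measure $\nu$ on unit vectors. Hence $Z=Z_0\mathbb 1_{\tau>\beta}\int d\nu\,m_v^N$. Jensen's inequality gives
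$$\mathbb E\,m_v^N\ge1,\qquad\text{so}\qquad \mathbb EZ\ge Z_0\big[1-(3/2)^Np\big]\ge Z_0/2$$
under condition (11). Also $\mathbb E\,m_v^{2N}\le\mathbb E\,e^{2N(m_v-1)}\le e^{14N^2\theta}$. Equation (15) follows.

## Appendix B: Weight function of the remainder

Let $d_N=\binom{N+M-1}{N}$, and let $du$ be the uniform probability measure on the unit sphere. Then $d_N\int du\,\hat P_u$ is the projector $\Pi_N$ onto the symmetric subspace.

For Hermitian $\hat Y$ on this subspace put $y(u)=\mathrm{Tr}\,\hat Y\hat P_u$, and let $\hat Y^{(k)}$ be its partial trace down to $k$ particles. We sort the permutations of $2N$ objects by the number $k$ exchanged between the two halves, as in Ref. [20]. This gives
$$\int du\,y^2=\frac{\mathrm{Tr}[(\hat Y\otimes\hat Y)\Pi_{2N}]}{d_{2N}}=\sum_{k=0}^N\frac{\binom Nk^2\|\hat Y^{(k)}\|_2^2}{d_{2N}\binom{2N}N}\ge\frac{\|\hat Y\|_2^2}{d_{2N}\binom{2N}N}.$$
The polynomials $y$ thus form a real space of dimension $d_N^2$. The functional $y\mapsto\mathrm{Tr}\hat X\hat Y$ is represented by an element $q$ of this space, with
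$$\hat X=\int du\,q(u)\hat P_u,\qquad \|q\|_{L^2}\le\Big[d_Nd_{2N}\tbinom{2N}N\Big]^{1/2}\|\hat X\|\le2^{5N/2+M}\|\hat X\|.$$
The space is unitarily invariant, so the squares of an orthonormal basis sum to the constant $d_N^2$. Hence $\sup|q|\le d_N\|q\|_{L^2}$.

For a function $f$ of the direction, radial integration turns the integral in Eq. (12) into $2^{-N}d_N\int du\,f\hat P_u$. The choice $f=2^Nq/d_N$ proves Eq. (12).

## Appendix C: Gibbs states without a c-field

We take $h$ diagonal with $E_1=0$ and $E_2=\Delta$. We use only the number states $|n_1,n_2\rangle$ in which all other modes are empty. Let $N\theta>60$.

**Case $\beta gN>9/4$.** Take the on-site interaction with $U=g$. In a c-field state with unit fields,
$$\mu_n=\binom Nn^{-1}\langle n,N-n|\hat\varrho|n,N-n\rangle=\mathbb E\,|\psi_1|^{2n}|\psi_2|^{2(N-n)}.$$
The Cauchy-Schwarz inequality requires $\mu_n^2\le\mu_{n-1}\mu_{n+1}$. For the Gibbs state this reads
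$$e^{2\beta g}\le\Big(1+\frac1n\Big)\Big(1+\frac1{N-n}\Big).$$
At $n=\lfloor N/2\rfloor$ we have $n(N-n)\ge2N^2/9$. It follows that $\beta gN\le9/4$, a contradiction.

**Case $\beta gN\le9/4$.** Now $N\theta>60$ forces $\beta\Delta>9/4$, so $gN\le\Delta$. Take the interaction $-\frac g2(\hat a_1^{\dagger2}\hat a_2^2+\text{h.c.})$, which has strength $g$ and conserves the parity of $n_2$. With $\hat C=\hat a_2^\dagger\hat a_1$,
$$\hat C^2+\hat C^{\dagger2}\le\hat C\hat C^\dagger+\hat C^\dagger\hat C\le N(2\hat n_2+1).$$
Thus $\hat H\ge\Delta-\frac32gN$ for odd $n_2$, and
$$\langle N-1,1|e^{-\beta\hat H}|N-1,1\rangle\le e^{-\beta\Delta+3\beta gN/2}.$$
All terms of the Dyson series are nonnegative. Its first order gives
$$\langle N-2,2|e^{-\beta\hat H}|N,0\rangle\ge g\binom N2^{1/2}\frac{1-e^{-2\beta\Delta}}{2\Delta}.$$
On the other hand, every c-field state obeys
$$|\langle N-2,2|\hat\varrho|N,0\rangle|\le\binom N2^{1/2}\mathbb E\,|\psi_1|^{2N-2}|\psi_2|^2=\frac1N\binom N2^{1/2}\langle N-1,1|\hat\varrho|N-1,1\rangle.$$
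Together these imply $gN\sinh(\beta\Delta)/\Delta\le e^{27/8}$. Hence $N\theta\le2e^{27/8}<60$, again a contradiction.

## Appendix D: Itô coefficients and discretization

**Derivation of Eq. (18).** On $\psi^{\otimes N}$, a one-body operator $\hat A$ acts as $\sum_a(A\psi)_a\partial_a$. A pair operator $\sum_{i<j}w_{ij}$ acts as $\frac12\sum_{ac}(w\,\psi\otimes\psi)_{ac}\partial_a\partial_c$. Moreover,
$$\hat\ell^\dagger\hat\ell=\widehat{\ell^\dagger\ell}+\sum_{i<j}(\ell^\dagger\otimes\ell+\ell\otimes\ell^\dagger)_{ij}.$$
On the unnormalized state $\|\psi\|^{2N}\hat P_\psi$, the map $\mathcal L$ therefore acts as an operator $\mathcal G$ of the form (18). Its coefficients are $D$, $S$ and the drift $-(ih+\frac12\sum_k\ell_k^\dagger\ell_k)\psi$.

Trace preservation gives $\mathcal G\|\psi\|^{2N}=0$. By the product rule, the action on $\hat P_\psi$ at $\|\psi\|=1$ is that of $\mathcal G$ with the additional drift $N(D\psi+S\psi^*)$.

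Since $\hat P_\psi$ is invariant under complex rescaling of $\psi$,
$$\sum_a\psi_a\partial_a\hat P=0,\qquad\sum_a\psi_a\partial_a\partial_c^*\hat P=0,\qquad\sum_a\psi_a\partial_a\partial_c\hat P=-\partial_c\hat P.$$
By the first two identities we may project the drift with $Q$ and replace $D$ by $D^\perp$. Finally, decompose
$$S=S^\perp+\psi\otimes\zeta+\zeta\otimes\psi+s_0\,\psi\otimes\psi,\qquad\zeta=QS\psi^*.$$
By the third identity, replacing $S$ by $S^\perp$ adds $-\zeta$ to the drift. This gives Eqs. (17) and (18).

**Discretization.** Starting from a unit vector, take the Euler step $\psi'=\psi+b\,\delta+\sqrt\delta\,\eta$ with $\delta\le1$, where $\eta$ is Gaussian with covariances $D^\perp$ and $S^\perp$. Then normalize.

The increment is orthogonal to $\psi$, so the connecting segment lies in $\|\psi\|\ge1$. There the derivatives of $\hat P_\psi$ up to fourth order have trace norm $O(N^4)$. Taylor's formula, the vanishing of odd Gaussian moments and Eq. (18) give
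$$\|\mathbb E\hat P_{\psi'}-e^{\delta\mathcal L}\hat P_\psi\|_1\le C\delta^2,$$
with $C$ polynomial in $N$, $M$ and the rates. Because $e^{\delta\mathcal L}$ contracts the trace norm, the errors of successive steps add up to at most $Ct\delta$.
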